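\documentclass[12pt]{amsart}

\usepackage[left=2.3cm, right=2.3cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{The basic case of the Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\HH{\mathfrak{H}}
\newcommand\SL{\mathrm{SL}_2}
\newcommand\rmi{\mathrm{i}}
\newcommand\ee{\mathfrak{e}}
\newcommand\bg{\mathbf{g}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\mat[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
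\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Dimension formulas from an extremal determinant]{Dimension formulas for modular forms with eta-quotient characters, from an extremal determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.-J. Zhu used the Riemann--Roch theorem to compute the dimensions of spaces of rational-weight modular forms on $\Gamma_0(N)$ with the multiplier system of an eta-quotient. We give a short elementary proof of this theorem in its whole range, including the weights below $2$, and we allow real exponents. The proof uses linear algebra, the basic properties of $\eta$ and $j$, and the fact that a rational function has as many zeros as poles. It needs neither the complex structure and genus of the modular curve, nor the Riemann--Roch theorem, nor a trace formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

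\subsection{Dimension formulas}
A modular form of weight $k$ on $\Gamma_0(N)$ is a holomorphic function on the upper half plane $\HH$ that is regular at the cusps and acquires a factor $\chi(\gamma)(c\tau+d)^k$ under each substitution $\gamma=\mat abcd\in\Gamma_0(N)$. For a fixed multiplier system $\chi$, these functions form a vector space $M_k(\Gamma_0(N),\chi)$. The eta-quotients $\prod_{n\mid N}\eta(n\tau)^{r_n}$ with fractional exponents supply explicit multiplier systems in every rational weight.

There are two classical ways to find the dimension of such a space. One is the Riemann--Roch theorem, which Petersson \cite{Pet38} applied in arbitrary weight; see Freitag \cite{Fre12} and Candelori and Franc \cite{CF17} for vector-valued versions. The other is the Selberg trace formula, which in its usual form covers the weights $k>2$; cf. \cite{Fis87}. Following Petersson, Zhu \cite[Theorem 4.2]{Zhu24} obtained an explicit formula for eta-quotient multiplier systems. Its range includes many weights below $2$, and the tables of \cite{Zhu24} depend on those cases.

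We give a simpler proof of Zhu's theorem. The full statement is Theorem \ref{thm:main}, where the weight may exceed that of the eta-quotient by an even integer $2t\geq0$. For $t=0$ it reads as follows.

\begin{thm*}
Let $\chi$ be the multiplier system of $\prod_{n\mid N}\eta(n\tau)^{r_n}$ and let $k=\frac12\sum_n r_n$. Define $m,\varepsilon_2,\varepsilon_3$ as in fact \textup{(C)} of Section \ref{sec:forms}, and $x_c$ by \eqref{eq:data}. Then
\[
\dim_\CC M_k(\Gamma_0(N),\chi)=\frac{k-1}{12}m+\frac{\varepsilon_2}{4}+\frac{\varepsilon_3}{3}+\sum_{c\mid N}\phi(c,N/c)\left(\frac12-\left\{\frac{x_c}{24}\right\}\right)
\]
whenever $k>2-\frac6m\varepsilon_2-\frac8m\varepsilon_3-\frac{12}m\sum_{c\mid N}\phi(c,N/c)\left(1-\left\{\frac{x_c}{24}\right\}\right)$.
\end{thm*}

\subsection{The method and its sources}
Division by $\eta^{2k}$ turns modular forms into functions of weight zero. Each of these has $m$ translates, one for each coset of $\Gamma_0(N)$. We allow poles at the cusps, and choose $m$ functions whose translates have a nonzero determinant and whose integral orders $\nu_1,\dots,\nu_m$ at infinity have the largest possible sum. Maximality fixes the order of the determinant at every point, and it makes the dimension equal to $\sum_i\max(0,\nu_i+1)$. We then count zeros and poles twice. The count for the determinant evaluates $\sum_i(\nu_i+1)$ and gives the formula. The count for the product of a row of the inverse matrix shows that $\nu_i\geq-1$ under Zhu's hypotheses.

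The proof in \cite{Zhu24} relies on the compact Riemann surface $X_0(N)$, the Riemann--Hurwitz formula, a theory of divisors in rational weight, and the Riemann--Roch theorem. Its last step is short, because those results do the work. The gain here is that the argument just outlined replaces all of them. The only facts we quote are (A)--(C) in Section \ref{sec:forms}.

The ingredients have a history. The basis we construct is a normal basis in the sense of Dedekind and Weber \cite{DW82}, who founded their proof of the Riemann--Roch theorem on such bases; see Hess \cite{Hes02} for a modern account. In geometric terms it is a Birkhoff--Grothendieck splitting. The closest work on modular forms is that of Bantay and Gannon \cite{BG07}, continued in \cite{Ban11,Gan13}. They use division by $\eta^{2k}$, exponent matrices, a fundamental matrix over $\CC[j]$ with its determinant and inverse, and division by $j$ and $j-1728$ to enlarge a submodule. They obtain existence from Poincar\'e series or from R\"ohrl's solution of the Riemann--Hilbert problem, and they evaluate the determinant through a Fuchsian differential equation. Gannon also points out that induction yields formulas for subgroups of finite index. Our lower bound for $\nu_i$ is of the same kind as the Maroni bound for scrollar invariants (cf. \cite{CVZ22}), and taking the norm of a dual vector is a familiar device for ideal lattices (cf. \cite{PR07}). The auxiliary function $g_0$ below is a variant of the one used by Zhu.

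What we contribute is the resulting direct proof. A Vandermonde determinant gives existence, one extremal choice treats all points together, and one norm gives exactly the required range without any duality theorem.

\subsection{Structure of the paper and notations}
Section \ref{sec:forms} reduces the problem to weight zero. Section \ref{sec:orders} describes the local expansions. Section \ref{sec:main} contains the extremal argument and the main theorem, and Section \ref{sec:misc} adds two comments.

We write $G=\SL(\ZZ)/\{\pm I\}$, and $\Gamma$ for the image of $\Gamma_0(N)$ in $G$. Stabilizers are indicated by subscripts. We put $\ee(z)=\exp(2\pi\rmi z)$, $q=\ee(\tau)$, $y=\Im\tau$ and $\rho=\ee(1/3)$. A function has \emph{exponential growth} if it is $O(\abs q^{-A})$ for some $A$ as $y\to\infty$. The relation $X\asymp Y$ means that $X=O(Y)$ and $Y=O(X)$. The integral and fractional parts of $x$ are $[x]$ and $\{x\}$. Finally, $(a,b)$ is the greatest common divisor, and $\phi(a,b)$ is Euler's function evaluated at $(a,b)$.

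\section{Modular forms of rational weight}
\label{sec:forms}
We use three textbook facts. For (A) and (B) see \cite[Chapter VII]{Ser73}. For (C), which is a count of cosets, see \cite[Corollary 3.7.2]{DS05} and \cite[Corollaries 6.2.13, 6.3.23, 6.3.24]{CS17}.

\begin{enumerate}
\item[(A)] The function $\eta=q^{1/24}\prod_{n\geq1}(1-q^n)$ has no zeros on $\HH$, and $y^{1/4}\abs\eta$ is $G$-invariant.

\item[(B)] The group $G$ is generated by two elements, of orders $2$ and $3$. For $p\in\HH$, the order $e_p$ of $G_p$ is $2$ on $G\rmi$, $3$ on $G\rho$, and $1$ elsewhere. The function $j=q^{-1}+744+\cdots$ induces a bijection $G\backslash\HH\to\CC$, and $j-j(p)$ vanishes at $p$ to order $e_p$. Every $G$-invariant meromorphic function of exponential growth is a rational function of $j$, and hence a polynomial in $j$ if it is holomorphic on $\HH$.

\item[(C)] With $\ell$ running over primes, the index of $\Gamma$ in $G$ is $m=N\prod_{\ell\mid N}(1+1/\ell)$. The numbers of $\Gamma$-orbits in $\HH$ with stabilizers of order $2$ and $3$ are
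\[
\varepsilon_2=\prod_{\ell\mid N}\left(1+\left(\frac{-4}{\ell}\right)\right),\qquad
\varepsilon_3=\prod_{\ell\mid N}\left(1+\left(\frac{-3}{\ell}\right)\right),
\]
except that $\varepsilon_2=0$ if $4\mid N$ and $\varepsilon_3=0$ if $9\mid N$. The cusps of $\Gamma$ have a system of representatives consisting, for each $c\mid N$, of $\phi(c,N/c)$ reduced fractions with denominator $c$. These have width $N/(N,c^2)$.
\end{enumerate}

Fix real numbers $r_n$ for $n\mid N$ and an integer $t\geq0$. Powers of $\eta$ are defined by a fixed holomorphic logarithm. Put
\begin{equation}
\label{eq:data}
h(\tau)=\prod_{n\mid N}\eta(n\tau)^{r_n},\quad k_0=\frac12\sum_{n\mid N}r_n,\quad k=k_0+2t,\quad
x_c=\frac{N}{(N,c^2)}\sum_{n\mid N}\frac{(n,c)^2}{n}r_n,
\end{equation}
and let $\chi$ be the multiplier system of $h$.

\begin{deff}
\label{def:forms}
The space $M_k(\Gamma_0(N),\chi)$ consists of the holomorphic functions $f$ on $\HH$ such that, with $\gamma=\mat abcd$,
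\begin{enumerate}
\item[(i)] $(f/h)(\gamma\tau)=(c\tau+d)^{2t}(f/h)(\tau)$ for every $\gamma\in\Gamma_0(N)$;
\item[(ii)] $\abs{c\tau+d}^{-k}\abs{f(\gamma\tau)}$ is bounded as $y\to\infty$ for every $\gamma\in\SL(\ZZ)$.
\end{enumerate}
\end{deff}

For rational $r_n$ this is the space of \cite[Definition 2.1]{Zhu24}. There $\chi$ is the character by which $h$ transforms in weight $k_0$ under a finite cover of $\Gamma_0(N)$. Dividing the transformation law of $f$ by that of $h$ gives (i), whichever cover is chosen. Condition (ii) says that the expansions of $f$ at the cusps have no negative exponents.

To pass to weight zero, set $j'=dj/d\tau$ and
\[
h_0=h/\eta^{2k_0},\qquad g_0=h_0\cdot(j'/\eta^4)^t .
\]
By (A) and the identity $n\gamma\tau=\mat{a}{nb}{c/n}{d}(n\tau)$, the function $\abs{h_0}$ is $\Gamma$-invariant. Since $j'$ has weight $2$, the function $\abs{j'/\eta^4}$ is $G$-invariant. A meromorphic function of constant modulus is constant, so $g_0\circ\gamma=\psi(\gamma)g_0$ for a unitary character $\psi$ of $\Gamma$.

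Choose representatives $\gamma_1,\dots,\gamma_m$ of $\Gamma\backslash G$. For a function $g$, let $\bg$ denote the column with entries $g\circ\gamma_1,\dots,g\circ\gamma_m$. Let $W$ be the $\CC[j]$-module of holomorphic functions $g$ on $\HH$ such that $g\circ\gamma=\psi(\gamma)g$ for $\gamma\in\Gamma$ and $\bg$ has exponential growth. For $g=f/\eta^{2k}$, condition (i) says that $g/g_0$ is $\Gamma$-invariant. By (A), condition (ii) says that every $g\circ\gamma$ is $O(\abs q^{-k/12})$. Hence
\begin{equation}
\label{eq:V}
M_k(\Gamma_0(N),\chi)=\eta^{2k}V,\qquad\text{where }V=\{g\in W\colon\bg=O(\abs q^{-k/12})\}.
\end{equation}
For $g\in W$ and $\gamma\in G$ we have
\begin{equation}
\label{eq:R}
\bg\circ\gamma=R(\gamma)\bg,
\end{equation}
where $R$ is the unitary representation induced by $\psi$. Explicitly, the $(l,l')$ entry of $R(\gamma)$ is $\psi(\gamma_l\gamma\gamma_{l'}^{-1})$ if $\Gamma\gamma_l\gamma=\Gamma\gamma_{l'}$, and is $0$ otherwise.

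We call $(g_1,\dots,g_m)\in W^m$ a \emph{frame} if the determinant of the matrix $\Phi=(\bg_1,\dots,\bg_m)$ is not identically zero.

\begin{lemm}
\label{lem:start}
For $\gamma=\mat abcd\in\SL(\ZZ)$ we have, as $y\to\infty$,
\begin{equation}
\label{eq:etaorder}
\abs{h_0\circ\gamma}\asymp\abs q^{\lambda},\qquad\lambda=\frac1{24}\sum_{n\mid N}\frac{(n,c)^2}{n}r_n-\frac{k_0}{12}.
\end{equation}
Moreover, the functions $g_0(\tau)j(N\tau)^{i}$, $0\leq i<m$, belong to $W$ and form a frame.
\end{lemm}

\begin{proof}
Row reduction of $\mat{na}{nb}{c}{d}$ over $\ZZ$ shows that $n\gamma\tau$ is $G$-equivalent to $\tau'=\frac{(n,c)^2}{n}\tau+\theta$ for a rational constant $\theta$. By (A), $\abs{\eta(n\gamma\tau)/\eta(\gamma\tau)}$ is a constant multiple of $\abs{\eta(\tau')/\eta(\tau)}$, which proves \eqref{eq:etaorder}. Taking $n=N$ shows that $j(N\gamma\tau)$ has exponential growth. As $j(N\tau)$ is $\Gamma$-invariant, the listed functions lie in $W$.

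Their determinant is $\prod_l g_0\circ\gamma_l$ times the Vandermonde determinant of the functions $j(N\gamma_l\tau)$. It therefore suffices to show that the identity $j(N\gamma\tau)=j(N\tau)$ forces $N\mid c$. By (B), this identity implies that $\mat{a}{Nb}{c/N}{d}$ sends each point of $\HH$ to a $G$-equivalent point. Two elements of $\SL(\QQ)$ that agree at a transcendental point are equal up to sign. So this matrix is integral.
\end{proof}

\section{Orders and local expansions}
\label{sec:orders}
Let $P$ consist of $\infty$ and a system of representatives of $G\backslash\HH$ that contains $\rmi$ and $\rho$. To $p\in P$ we attach the parameter
\[
u=j-j(p)\quad\text{if }p\neq\infty,\qquad u=q\quad\text{if }p=\infty.
\]
We write $v_p(F)=\lambda$ when $\abs F\asymp\abs u^\lambda$ near $p$, where ``near $\infty$'' means for large $y$.

\begin{lemm}
\label{lem:count}
Let $F\neq0$ be a meromorphic function on $\HH$ of exponential growth such that $\abs F$ is $G$-invariant. Then $v_p(F)=0$ for almost all $p\in P$, and $\sum_{p\in P}v_p(F)=0$.
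\end{lemm}

\begin{proof}
The quotients $(F\circ\gamma)/F$ are constants, and they form a character of $G$. By (B) its sixth power is trivial, so $F^6=Q(j)$ for a rational function $Q$. The numbers $6v_p(F)$ are the orders of $Q$ at the points of $\CC\cup\{\infty\}$, and these add up to zero.
\end{proof}

At $p=\infty$ put $u^\lambda=\ee(\lambda\tau)$ for $\lambda\in\RR$. At $p\neq\infty$ fix a holomorphic root $u^{1/e_p}$ near $p$, which defines $u^\lambda$ for $\lambda\in e_p^{-1}\ZZ$. This root is a local coordinate on $\HH$, so $G_p$ acts on it faithfully by $e_p$th roots of unity. In both cases $G_p$ has a generator $\sigma$ with
\[
u^\lambda\circ\sigma=\ee(\lambda)u^\lambda,
\]
and a $\sigma$-invariant holomorphic function on a punctured neighborhood of $p$ is a Laurent series in $u$.

Right multiplication by $\sigma$ splits $\Gamma\backslash G$ into cycles, which we call the \emph{cycles at $p$}. They correspond to the $\Gamma$-orbits in $Gp$. The cycle $C$ through $\Gamma\gamma$ corresponds to the orbit of $\gamma p$ and has length $w_C=[G_{\gamma p}:\Gamma_{\gamma p}]$. Thus the cycles at $\infty$ are the cusps, and their lengths are the widths. At the other points $w_C=e_p$, except for $\varepsilon_2$ cycles of length one at $\rmi$ and $\varepsilon_3$ cycles of length one at $\rho$. Define
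\[
\mu_C=\begin{dcases}
\{-tw_C/e_p\}&\text{if $C$ is a cycle at $p\neq\infty$},\\
\{x_c/24\}-kw_C/12&\text{if $C$ is a cusp with denominator $c\mid N$}.
\end{dcases}
\]
Summing over the cycles at all $p\in P$, of which only those at $\rmi,\rho,\infty$ contribute, we obtain two numbers:
\begin{align}
\delta&:=-\sum_C\mu_C=\frac{km}{12}-\left\{\frac t2\right\}\varepsilon_2-\left\{-\frac t3\right\}\varepsilon_3-\sum_{c\mid N}\phi(c,N/c)\left\{\frac{x_c}{24}\right\},\label{eq:delta}\\
\beta&:=\sum_C(w_C-1)=\frac{m-\varepsilon_2}{2}+\frac{2(m-\varepsilon_3)}{3}+m-\sum_{c\mid N}\phi(c,N/c).\label{eq:beta}
\end{align}

If $C$ is a cusp with denominator $c\mid N$, then \eqref{eq:etaorder} gives
\begin{equation}
\label{eq:cusporder}
v_\infty(h_0\circ\gamma)=\frac{x_c}{24w_C}-\frac{k_0}{12}\qquad(\Gamma\gamma\in C).
\end{equation}
Since $h_0$ has no zeros or poles on $\HH$, Lemma \ref{lem:count} applied to $\prod_lh_0\circ\gamma_l$ yields
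\begin{equation}
\label{eq:sumx}
\sum_{c\mid N}\phi(c,N/c)\frac{x_c}{24}=\frac{k_0m}{12}.
\end{equation}

For a Hermitian matrix $L$, let $u^L$ be the matrix that acts as $u^\lambda$ on the $\lambda$-eigenspace of $L$.

\begin{prop}
\label{prop:local}
For each $p\in P$ there is a Hermitian matrix $L_p$ with the following properties.
\begin{enumerate}
\item[(a)] For $g\in W$, the column $a_p(g)=u^{-L_p}\bg$ is a meromorphic function of $u$ at $u=0$. It is holomorphic if $p\neq\infty$. For $p=\infty$ it is holomorphic if and only if $g\in V$.
\item[(b)] The matrix $L_p$ is block diagonal, with one block for each cycle $C$ at $p$. The eigenvalues of that block are $(\mu_C+b)/w_C$ for $b=0,1,\dots,w_C-1$.
\end{enumerate}
In particular, $\sum_{p\in P}\tr L_p=\beta/2-\delta$.
\end{prop}

\begin{proof}
Put $\kappa=0$ if $p\neq\infty$ and $\kappa=-k/12$ if $p=\infty$. As $R(\sigma)$ is unitary, we can write $R(\sigma)=\ee(L_p)$, where $L_p$ is Hermitian with eigenvalues in $[\kappa,\kappa+1)$. For $p\neq\infty$ these lie in $e_p^{-1}\ZZ$, because $\sigma^{e_p}=1$. By \eqref{eq:R}, the column $a_p(g)$ is $\sigma$-invariant. It is therefore a Laurent series in $u$, and it is meromorphic because it is bounded by a power of $\abs u$. In an eigenbasis of $L_p$, each coordinate of $\bg$ is $u^\lambda$ times the corresponding coordinate of $a_p(g)$, with $\kappa\leq\lambda<\kappa+1$. So $a_p(g)$ is holomorphic exactly when $\bg=O(\abs u^\kappa)$. This proves (a).

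The matrix $R(\sigma)$ has one block for each cycle, and hence so does $L_p$. For a cycle $C$ of length $w$, the block of $R(\sigma)$ has characteristic polynomial $X^w-\zeta$ with $\abs\zeta=1$. So the block of $L_p$ has eigenvalues $(\mu+b)/w$, $0\leq b<w$, for some $\mu\in[w\kappa,w\kappa+1)$. To find $\mu$, apply (a) to $g_0$. For $\Gamma\gamma\in C$, all exponents in the expansion of $g_0\circ\gamma$ lie in $(\mu+\ZZ)/w$, whence
\[
\mu\equiv w\,v_p(g_0\circ\gamma)\pmod 1.
\]
Now $v_p(j'/\eta^4)$ equals $1-1/e_p$ for $p\neq\infty$ and $-7/6$ for $p=\infty$. Using \eqref{eq:cusporder} in the second case, we find that $v_p(g_0\circ\gamma)$ equals
\[
t-\frac{t}{e_p}\quad\text{if }p\neq\infty,\qquad\frac{x_c}{24w}-\frac{k}{12}-t\quad\text{if }p=\infty.
\]
Thus $\mu\equiv\mu_C\pmod1$. Both numbers lie in $[w\kappa,w\kappa+1)$, so they are equal, and (b) follows. The block has trace $\mu_C+(w_C-1)/2$, which gives the last assertion.
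\end{proof}

\section{The main theorem: Dimension formulas from an extremal frame}
\label{sec:main}
For $0\neq g\in W$, let $\nu(g)\in\ZZ$ be the least exponent of $q$ that occurs in $a_\infty(g)$. Given a frame, put $\nu_i=\nu(g_i)$. By Proposition \ref{prop:local}(a), its matrix factors near $p$ as
\begin{equation}
\label{eq:factor}
\Phi=u^{L_p}U_p\quad(p\neq\infty),\qquad\Phi=q^{L_\infty}U_\infty\diag(q^{\nu_1},\dots,q^{\nu_m}),
\end{equation}
where each matrix $U_p$ is a holomorphic function of $u$ at $u=0$. The following lemma is the heart of the proof.

\begin{lemm}
\label{lem:extremal}
There is a frame for which $U_p(0)$ is invertible for every $p\in P$. It satisfies $\sum_i\nu_i=\delta-\beta/2$.
\end{lemm}

\begin{proof}
For any frame, $\abs{\det\Phi}$ is $G$-invariant by \eqref{eq:R}. Lemma \ref{lem:count} and \eqref{eq:factor} give
\begin{equation}
\label{eq:detcount}
\sum_{i=1}^m\nu_i+\sum_{p\in P}v_p(\det U_p)=-\sum_{p\in P}\tr L_p=\delta-\frac\beta2 .
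\end{equation}
The terms $v_p(\det U_p)$ are nonnegative, so the integer $\sum_i\nu_i$ is bounded above. Frames exist by Lemma \ref{lem:start}, and we choose one for which this integer is maximal.

Suppose that $U_p(0)\xi=0$ for some $p$ and some nonzero $\xi\in\CC^m$. Among the indices with $\xi_s\neq0$, pick one with $\nu_s$ least, and set
\[
g=\frac{1}{j-j(p)}\sum_{\xi_i\neq0}\xi_ig_i\quad\text{if }p\neq\infty,\qquad
g=\sum_{\xi_i\neq0}\xi_i\,j^{\nu_i-\nu_s}g_i\quad\text{if }p=\infty.
\]
In the first case $\bg=u^{L_p}(u^{-1}U_p\xi)$ is holomorphic at $p$, because the eigenvalues of $L_p$ are nonnegative. So $g$ has no pole on $Gp$, which is the zero set of $j-j(p)$. Hence $g\in W$, and $a_\infty(g)=O(\abs q^{\nu_s+1})$ because $1/(j-j(p))=O(\abs q)$. In the second case $g\in W$ because all the exponents $\nu_i-\nu_s$ are nonnegative, and again
\[
a_\infty(g)=q^{\nu_s}\bigl(U_\infty(0)\xi+O(\abs q)\bigr)=O(\abs q^{\nu_s+1}).
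\]
Replacing $g_s$ by $g$ multiplies $\det\Phi$ by $\xi_s/(j-j(p))$ or by $\xi_s$. The result is therefore a frame with a larger value of $\sum_i\nu_i$, which is a contradiction. So every $U_p(0)$ is invertible, and \eqref{eq:detcount} gives the sum.
\end{proof}

The remaining information comes from the inverse matrix.

\begin{lemm}
\label{lem:inverse}
For a frame as in Lemma \ref{lem:extremal}:
\begin{enumerate}
\item[(a)] the functions $j^bg_i$ with $1\leq i\leq m$ and $0\leq b\leq\nu_i$ form a basis of $V$;
\item[(b)] $\nu_i\geq(\delta-\beta)/m$ for every $i$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let $g\in W$. The meromorphic column $\Phi^{-1}\bg$ is $G$-invariant by \eqref{eq:R}. Near $p\neq\infty$ it equals $U_p^{-1}a_p(g)$, so it is holomorphic on $\HH$. Near $\infty$ it equals $\diag(q^{-\nu_i})U_\infty^{-1}a_\infty(g)$, so it has exponential growth. By (B) its entries are polynomials $Q_i(j)$. Thus $g=\sum_iQ_i(j)g_i$, and this expression is unique because $\det\Phi\neq0$. Since $U_\infty(0)$ is invertible, $a_\infty(g)$ is holomorphic if and only if every $q^{\nu_i}Q_i(j)$ is holomorphic at $q=0$. In other words, $g\in V$ if and only if each $Q_i$ is zero or has degree at most $\nu_i$.

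(b) We have $\Phi^{-1}\circ\gamma=\Phi^{-1}R(\gamma)^{-1}$. So $G$ permutes the $m$ entries of the $i$th row of $\Phi^{-1}$ transitively, up to constants of modulus one. The row is nonzero, and hence none of its entries vanishes identically. Their product $F$ is therefore a nonzero meromorphic function with $G$-invariant modulus.

Near $p$ the row is the $i$th row of $U_p^{-1}u^{-L_p}$, multiplied by $q^{-\nu_i}$ if $p=\infty$. By Proposition \ref{prop:local}(b), the entries of $U_p^{-1}u^{-L_p}$ in the $w_C$ columns belonging to a cycle $C$ are $O\bigl(\abs u^{-(\mu_C+w_C-1)/w_C}\bigr)$. We multiply these bounds and apply Lemma \ref{lem:count} to get
\[
0=\sum_{p\in P}v_p(F)\geq-m\nu_i-\sum_C(\mu_C+w_C-1)=-m\nu_i+\delta-\beta.\qedhere
\]
\end{proof}

We can now prove the main theorem. For rational exponents it is \cite[Theorem 4.2]{Zhu24}.

\begin{thm}
\label{thm:main}
Let $N\geq1$ and $t\geq0$ be integers, and let $r_n\in\RR$ for $n\mid N$. Let $\chi$ be the multiplier system of $\prod_{n\mid N}\eta(n\tau)^{r_n}$. Define $k$ and $x_c$ by \eqref{eq:data}, and $m,\varepsilon_2,\varepsilon_3$ by \textup{(C)}. Assume that
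\begin{equation}
\label{eq:hyp1}
t\geq1\quad\text{and}\quad\sum_{c\mid N}\phi(c,N/c)\left(\left[\frac{x_c}{24}\right]+1\right)>0,
\end{equation}
or that
\begin{equation}
\label{eq:hyp2}
t=0\quad\text{and}\quad k>2-\frac6m\varepsilon_2-\frac8m\varepsilon_3-\frac{12}m\sum_{c\mid N}\phi(c,N/c)\left(1-\left\{\frac{x_c}{24}\right\}\right).
\end{equation}
Then
\begin{multline}
\label{eq:main}
\dim_\CC M_k(\Gamma_0(N),\chi)=\frac{k-1}{12}m+\left(\frac14-\left\{\frac t2\right\}\right)\varepsilon_2+\left(\frac13-\left\{-\frac t3\right\}\right)\varepsilon_3\\
+\sum_{c\mid N}\phi(c,N/c)\left(\frac12-\left\{\frac{x_c}{24}\right\}\right).
\end{multline}
\end{thm}

\begin{proof}
Put $E=\left(\frac12-\left\{\frac t2\right\}\right)\varepsilon_2+\left(\frac23-\left\{-\frac t3\right\}\right)\varepsilon_3$, which is nonnegative. By \eqref{eq:delta} and \eqref{eq:beta}, and then by \eqref{eq:sumx},
\begin{align*}
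\delta-\beta+2m&=\frac{k-2}{12}m+E+\sum_{c\mid N}\phi(c,N/c)\left(1-\left\{\frac{x_c}{24}\right\}\right)\\
&=\frac{t-1}{6}m+E+\sum_{c\mid N}\phi(c,N/c)\left(\left[\frac{x_c}{24}\right]+1\right).
\end{align*}
The first expression is positive under \eqref{eq:hyp2}, and the second is positive under \eqref{eq:hyp1}. In either case Lemma \ref{lem:inverse}(b) gives $\nu_i>-2$, that is, $\nu_i+1\geq0$ for all $i$. Hence \eqref{eq:V}, Lemma \ref{lem:inverse}(a) and Lemma \ref{lem:extremal} show that
\[
\dim_\CC M_k(\Gamma_0(N),\chi)=\sum_{i=1}^m(\nu_i+1)=\delta-\frac\beta2+m.
\]
By \eqref{eq:delta} and \eqref{eq:beta}, this is the right-hand side of \eqref{eq:main}.
\end{proof}

\begin{rema}
The lemmas do not use \eqref{eq:hyp1} or \eqref{eq:hyp2}. In general, therefore, the dimension exceeds the right-hand side of \eqref{eq:main} by exactly $\sum_i\max(0,-\nu_i-1)$. This recovers the lower bound in \cite[Remark 4.3]{Zhu24}.
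\end{rema}

\begin{examp}
Take $N=98$, $t=0$ and $h=\eta(\tau)^2\eta(2\tau)^{-1}\eta(7\tau)^2\eta(14\tau)^{-1}$, so that $k=1$. Here $m=168$, $\varepsilon_2=\varepsilon_3=0$, and there are $16$ cusps. We have $x_1=168$, $x_7=x_{49}=24$, and $x_c=0$ for even $c$. Thus $\delta=14$ and $\beta=348$. The $168$ integers $\nu_i$ have sum $-160$, and each is at least $-334/168>-2$. The dimension is $168-160=8$, in agreement with \cite[Section 7.2]{Zhu24}.
\end{examp}

\section{Miscellaneous observations}
\label{sec:misc}

\textbf{Comparison with the modular curve.} By \eqref{eq:sumx}, the number $\delta$ is the degree of the divisor to which Zhu applies the Riemann--Roch theorem. By the genus formula, $\beta-2m$ is the degree of a canonical divisor on $X_0(N)$. So the condition $\delta>\beta-2m$, which we obtained from a single norm, is precisely the degree condition in the geometric proof. Neither identification was used above.

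\textbf{The inequality must be strict.} For $N=11$, $h=1$ and $t=0$ we have $m=12$, $\beta=24$ and $\delta=0$, so the two sides of the inequality in \eqref{eq:hyp2} are equal. The right-hand side of \eqref{eq:main} is then $0$, while the space contains the constants. Consequently some $\nu_i$ equals $-2$, and the bound of Lemma \ref{lem:inverse}(b) is attained.

\end{document}
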